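\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{question}{Question}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}

\title{A short proof of the zero-free region for chromatic polynomials of series-parallel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bencs, Huijben and Regts proved that, apart from $1$, the chromatic zeros of
series-parallel graphs avoid a complex neighborhood of the interval $(0,32/27)$.
We derive this from one short induction and two applications of the triangle
inequality. The resulting neighborhood is explicit and contains the disk
$|q-1|<5/27$, as they conjectured.

We also give short proofs of their results on the presence of zeros. One of these
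extends their counterexamples to a conjecture of Sokal to every degree $\Delta\geq3$.
\end{abstract}

\section{Introduction}
For a graph $G$, let $Z(G;q)$ be the polynomial whose value at each positive
integer $q$ is the number of proper $q$-colorings of $G$. Its complex zeros are the
\emph{chromatic zeros} of $G$.

Sokal~\cite{Sokal} showed that chromatic zeros are dense in $\C$, and that
series-parallel graphs already give density in the region $|q-1|>1$. On the real
line there are gaps: no loopless graph has a chromatic zero in $(0,1)$ or, by a
theorem of Jackson~\cite{Jackson}, in $(1,32/27]$. Bencs, Huijben and Regts
discovered that for series-parallel graphs these gaps extend into the complex plane.

\begin{theorem}[{\cite[Theorem 1]{BHR}}]\label{thm:main}
The interval $(0,32/27)$ has an open neighborhood $U\subseteq\C$ such that no
series-parallel graph has a chromatic zero in $U\setminus\{1\}$.
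\end{theorem}

The purpose of this paper is to give a simpler proof, which yields the following
explicit form of the theorem.

\begin{theorem}\label{thm:explicit}
Let $q\in\C\setminus\{1\}$ satisfy
\[
\text{\rm(a)}\quad |q-1|\leq \tfrac{5}{27}
\qquad\text{or}\qquad
\text{\rm(b)}\quad 2|q|\sqrt{|q-1|}<1-|q-1|^2 .
\]
Then $Z(G;q)\neq0$ for every series-parallel graph $G$.
\end{theorem}

Part (a) is Conjecture~1 of~\cite{BHR}, where the radius
$7-4\sqrt3\approx0.072$ was obtained. (We follow the numbering of the arXiv
version of~\cite{BHR}.)

The same setup leads to short proofs of the other results announced
in~\cite{BHR}. The first shows that the constants $5/27$ and $32/27$ above cannot
be increased.

\begin{theorem}[{\cite[Theorems 2 and 3]{BHR}}]\label{thm:dense}
The closure of the set of chromatic zeros of series-parallel graphs contains the
ray $(32/27,\infty)$ and the half plane $\Re(q)>3/2$.
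\end{theorem}

For a rooted tree $T$ with at least one edge, the \emph{leaf joined tree} $\hat T$
is formed by merging all childless vertices of $T$ into one vertex.
Sokal~\cite[Conjecture 9.5']{Survey} conjectured that if at most one vertex of a
graph has degree above $\Delta$, then its chromatic zeros satisfy
$\Re(q)\leq\Delta$. Royle found a counterexample for $\Delta=3$
(see~\cite{Survey}). Leaf joined trees were shown to give counterexamples for all
large $\Delta$ in~\cite[Theorem 4]{BHR}, using results on the independence
polynomial from~\cite{BBP,dBBGPR}, and the range $4\leq\Delta\leq45$ was treated
there by computer. We give a direct proof for all degrees, which establishes
Conjecture~2 of~\cite{BHR}.

\begin{theorem}\label{thm:trees}
For every integer $\Delta\geq3$ there is a rooted tree $T$ of maximum degree
$\Delta$ such that $\hat T$ has a chromatic zero $q$ with $\Re(q)>\Delta$.
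\end{theorem}

\subsection{Approach}
A two-terminal graph carries two pairs of polynomials, one multiplicative under
parallel composition and the other under series composition. This is standard;
see~\cite{Sokal,RS}. Excluding zeros by trapping the ratio of such a pair in an
invariant set is the method of Royle and Sokal~\cite{RS} and of~\cite{BHR}.

The proof of Theorem~\ref{thm:main} in~\cite{BHR} (see
also~\cite[Chapter 2]{Huijben}) first uses a minimal counterexample and a
rearrangement of its terminals to show that ratios detect all zeros. It then
constructs invariant disks in three separate regimes and perturbs two of these
constructions off the real axis.

We instead bound \emph{both} ratios by the same number $r$. Either composition
improves one of the two bounds to $r^2$, and a single estimate recovers the other
bound. The invariant set is thus an intersection of two disks, and it never has to
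be computed. We write the bounds as strict inequalities between the polynomials
themselves, so that nonvanishing is part of the induction and the reduction to
ratios disappears. The estimate is checked directly for complex $q$, so no
perturbation is needed. The radius $\sqrt{|1-q|}$, which we use in case (b),
already appears in~\cite{BHR}. The ideas borrowed for Theorems~\ref{thm:dense}
and~\ref{thm:trees} are credited in the corresponding sections.

\subsection*{Organization}
Section~\ref{sec:rec} sets up the recursion and Section~\ref{sec:absence} proves
Theorems~\ref{thm:main} and~\ref{thm:explicit}. These two sections use no outside
results and nothing from the rest of the paper. Theorems~\ref{thm:dense}
and~\ref{thm:trees} are proved in Sections~\ref{sec:presence} and~\ref{sec:trees}.
Section~\ref{sec:questions} lists two questions.

\section{Recursion for series-parallel graphs}\label{sec:rec}
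A \emph{two-terminal graph} is a loopless graph, possibly with multiple edges, with
two distinct marked vertices $s$ and $t$. Given disjoint two-terminal graphs, their
\emph{parallel composition} $G_1\parallel G_2$ glues $s_1$ to $s_2$ and $t_1$ to
$t_2$. Their \emph{series composition} $G_1\bowtie G_2$ glues $t_1$ to $s_2$ and has
terminals $s_1,t_2$. The \emph{series-parallel} graphs are those generated from the
edge $K_2$ by these two operations.

For an integer $q\geq2$, let $M_G$ be the $q\times q$ matrix whose $(i,j)$ entry
counts the proper $q$-colorings of $G$ in which $s$ has color $i$ and $t$ has color
$j$. By symmetry its diagonal entries have a common value $S_G$, and its other
entries have a common value $D_G$. Both are polynomials in $q$. Indeed, $qS_G$ is
the chromatic polynomial of $G$ with its terminals identified, which vanishes at
$0$, and $q(q-1)D_G=Z(G\parallel K_2;q)$, which vanishes at $0$ and $1$. Put
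\begin{equation}\label{eq:AB}
A_G=S_G+(q-1)D_G,\qquad B_G=S_G-D_G .
\end{equation}
Then $Z(G;q)=qA_G$. Solving~\eqref{eq:AB} for $S_G$ and $D_G$ gives formulas of the
same shape:
\begin{equation}\label{eq:SD}
qS_G=A_G+(q-1)B_G,\qquad qD_G=A_G-B_G .
\end{equation}

\begin{lemma}\label{lem:mult}
The polynomials $S_G$ and $D_G$ are multiplicative under parallel composition. The
polynomials $A_G$ and $B_G$ are multiplicative under series composition.
\end{lemma}
\begin{proof}
It suffices to check this for integers $q\geq2$. The matrix $M_{G_1\parallel G_2}$
is the entrywise product of $M_{G_1}$ and $M_{G_2}$, which gives the first claim.
The matrix $M_{G_1\bowtie G_2}$ is their matrix product. This gives the second
claim, because $M_G$ acts as the scalar $A_G$ on constant vectors and as the scalar
$B_G$ on vectors with sum zero.
\end{proof}

\section{Absence of zeros}\label{sec:absence}

\begin{lemma}\label{lem:key}
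Let $q\in\C\setminus\{0\}$ and $0<r\leq1$. Suppose that
\begin{equation}\label{eq:hyp}
0<|z+q-1|<r|z-1|\qquad\text{for all $z\in\C$ with }|z|<r^2 .
\end{equation}
Then every series-parallel graph $G$ satisfies, at $q$,
\begin{equation}\label{eq:ind}
|S_G|<r|D_G|\qquad\text{and}\qquad 0<|A_G|<r|B_G| .
\end{equation}
In particular $Z(G;q)=qA_G\neq0$.
\end{lemma}
\begin{proof}
Taking $z=a/b$ in~\eqref{eq:hyp} shows that, for all $a,b\in\C$,
\begin{equation}\label{eq:hom}
|a|<r^2|b|\quad\Longrightarrow\quad 0<|a+(q-1)b|<r|a-b| .
\end{equation}
We use induction on the number of edges.

If $G$ is an edge or a parallel composition, then $|S_G|<r^2|D_G|$. For an edge
this holds because $(S_G,D_G)=(0,1)$, and otherwise it follows from
Lemma~\ref{lem:mult} and induction. This gives the first half of~\eqref{eq:ind}.
The second half follows from~\eqref{eq:hom} and~\eqref{eq:AB}.

If $G$ is a series composition, then $0<|A_G|<r^2|B_G|$ by Lemma~\ref{lem:mult} and
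induction. This gives the second half of~\eqref{eq:ind}. The first half follows
from~\eqref{eq:hom} and~\eqref{eq:SD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Write $p=1-q$ and $\rho=|p|$. In both cases $0<\rho<1$, so $q\neq0$. We choose $r$
with $r^2\leq\rho$, which ensures the first inequality in~\eqref{eq:hyp}. It then
remains to check that $|p-z|<r|1-z|$ whenever $|z|<r^2$.

(a) Take $r=9\rho/5\leq1/3$, so that $r^2\leq r/3<\rho$. Then
\[
|p-z|+r|z|<\tfrac59r+r^2+r^3\leq\left(\tfrac59+\tfrac13+\tfrac19\right)r=r ,
\]
and hence $|p-z|<r(1-|z|)\leq r|1-z|$.

(b) Take $r=\sqrt\rho$. Since $p\bar q=p-\rho^2$, expanding gives the identities
\begin{align*}
(1-\rho^2)(p-z)&=p\bar q\,(1-z)+q\,(\rho^2-z),\\
\rho^2|1-z|^2-|\rho^2-z|^2&=(1-\rho^2)(\rho^2-|z|^2).
\end{align*}
For $|z|<\rho$ the second shows that $|\rho^2-z|<\rho|1-z|$. The first identity and
assumption (b) now give
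\[
|p-z|\leq\frac{2\rho|q|}{1-\rho^2}\,|1-z|<\sqrt\rho\,|1-z| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be the union of the open disk $|q-1|<5/27$ and the open set defined by (b).
The disk contains $[1,32/27)$. For $q=1-\rho\in(0,1)$, condition (b) reduces to
$2\sqrt\rho<1+\rho$, which is true. Now apply Theorem~\ref{thm:explicit}.
\end{proof}

\section{Presence of zeros}\label{sec:presence}
For series-parallel $G$ consider the rational functions $y_G=S_G/D_G$ and
$x_G=A_G/B_G$. By~\eqref{eq:ind} at $q=1/2$, they are well defined, and neither can
be a constant of modulus at least $1$. By~\eqref{eq:AB} and~\eqref{eq:SD},
\[
x_G=f_q(y_G),\qquad y_G=f_q(x_G),\qquad\text{where } f_q(z)=\frac{z+q-1}{z-1}.
\]
The function $y_G$ is multiplicative under parallel composition and $x_G$ under
series composition. Moreover, $y_G(q)=1-q$ implies $Z(G;q)=0$.

The next proposition is a form of~\cite[Theorem 5]{BHR}. Its proof follows the
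rotation idea of Sokal~\cite{Sokal}. It uses Hurwitz's theorem: if holomorphic
functions converge locally uniformly to a function with an isolated zero $q_0$,
then they eventually have zeros, and these can be chosen to tend to $q_0$.

\begin{proposition}\label{prop:small}
If an open set $\Omega\subseteq\C$ contains no chromatic zero of a series-parallel
graph, then $|x_G|<1$ and $|y_G|<1$ on $\Omega$ for every series-parallel $G$.
\end{proposition}
\begin{proof}
Note that $0,1\notin\Omega$. We first show that $|y_G|\neq1$ on $\Omega$. Suppose
$y_G(q_0)=e^{i\theta}$ with $q_0\in\Omega$ and $\theta$ real. Near $q_0$ write
$y_G=e^{g}$ and $1-q=e^{h}$, with $g,h$ holomorphic and $g(q_0)=i\theta$. Choose
integers $k_m$ with $2\pi k_m/m\to\theta$. The functions $g-(h+2\pi ik_m)/m$
converge to the nonconstant function $g-i\theta$, so one of them has a zero in
$\Omega$. At that zero $y_G^m=1-q$. It is therefore a chromatic zero of $m$ parallel
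copies of $G$, a contradiction.

Next let $v\in\{x_G,y_G\}$ take a value of modulus at least $1$ (possibly $\infty$)
in $\Omega$. We claim that $|f_q(v^n)|=1$ somewhere in $\Omega$, for some $n$. As
$v$ is nonconstant, it maps some compact arc in $\Omega$ onto an arc of a circle
$|z|=R>1$. Along the former arc, both the minimum modulus of $v^n/q$ and the change
in its argument tend to infinity with $n$. For large $n$ the real part of
$(v^n-1)/q$ therefore takes the value $-1/2$ on the arc. At such a point
$|v^n-1+q|=|v^n-1|$, as claimed.

Now $f_q(x_G^n)=y_{G\bowtie\cdots\bowtie G}$, so the claim and the first paragraph
give $|x_G|<1$ on $\Omega$ for all $G$. Since
$f_q(y_G^n)=x_{G\parallel\cdots\parallel G}$, the claim then gives $|y_G|<1$ as well.
\end{proof}

We finish with the same two choices of graphs as in~\cite{BHR}.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Suppose $q$ has a zero-free neighborhood. Proposition~\ref{prop:small} applied to
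$y_{K_2\bowtie K_2}=(q-1)/(q-2)$ gives $\Re(q)<3/2$.

If $q$ is real, the set $W$ of all values $x_G(q)$ and $y_G(q)$ lies in $(-1,1)$.
It contains $0$ and is invariant under $z\mapsto f_q(z^2)$, since this map sends
$y_G$ to $x_{G\parallel G}$ and $x_G$ to $y_{G\bowtie G}$. If $q>32/27$, then every
$z\in W$ satisfies
\[
z-f_q(z^2)=\frac{q-\frac{32}{27}+(z+\frac13)^2(\frac53-z)}{1-z^2}\geq q-\tfrac{32}{27}.
\]
Iterating shows that $W$ is unbounded, a contradiction.
\end{proof}

\section{Chromatic zeros of leaf joined trees}\label{sec:trees}
Fix $\Delta\geq3$ and put $d=\Delta-1$ and $H=\{q\mid\Re(q)>\Delta\}$. We show that
absence of zeros in $H$ forces certain orbits to converge, and then construct such
an orbit of period two. The recursion is that of~\cite{RS}, and the use of normal
families comes from~\cite{dBBGPR,BHR}. Reaching a periodic point by a convex
combination of ratios is an idea of Bencs, Buys and Peters~\cite{BBP} for
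$d\to\infty$; here we average over several levels of a tree with $d$ fixed.
Approximating a nearly parabolic map by a flow is a standard device in complex
dynamics.

\subsection{Ratios of trees}
Let $\mathcal T$ be the set of rooted trees with at least one edge in which each
vertex has at most $d$ children. The terminals of $\hat T$ are the root and the
merged vertex. Write $z_T=y_{\hat T}-1$. If a child of the root is a leaf, then
$z_T=-1$. Otherwise, let $T_1,\ldots,T_k$ be the subtrees at the children of the
root. Then $\hat T$ is the parallel composition of the graphs
$K_2\bowtie\hat T_i$. Since $y_{K_2\bowtie G}=(q-1)/(y_G+q-2)$, we get
\begin{equation}\label{eq:tree}
1+z_T=\prod_{i=1}^k\Big(1+\frac{z_{T_i}}{q-1}\Big)^{-1}.
\end{equation}
Let $T^{(j)}$ be the complete $d$-ary tree of height $j$ with a copy of $T$ rooted
at each leaf. Then
\[
z_{T^{(j)}}=\Phi_q^{\circ j}(z_T),\qquad\text{where }
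\Phi_q(z)=\Big(1+\frac z{q-1}\Big)^{-d}-1 .
\]

\begin{lemma}\label{lem:decay}
Suppose that no rooted tree $T$ of maximum degree at most $\Delta$ gives a
chromatic zero of $\hat T$ in $H$. Then $\Phi_q^{\circ j}(z_T(q))\to0$ as
$j\to\infty$, for all $T\in\mathcal T$ and $q\in H$.
\end{lemma}
\begin{proof}
For $T\in\mathcal T$ the assumption applies to $\hat T$, and also to
$\hat T\parallel K_2$ (add a leaf at the root). So $D_{\hat T}\neq0$ on $H$, and
$y_{\hat T}$ is holomorphic and different from $1-q$ there. Together
with~\eqref{eq:tree}, this shows that the functions $(1+z_{T^{(j)}})/(1-q)$,
$j\geq1$, are holomorphic on $H$ and omit the values $0$ and $1$. By Montel's
theorem they form a normal family.

For real $q>2$ we have $z_T\geq-1$, by induction from~\eqref{eq:tree}. The map
$\Phi_q$ preserves $[-1,\infty)$, fixes $0$, and satisfies
$|\Phi_q'|\leq d(q-1)^d/(q-2)^{d+1}$ on that interval. Hence $z_{T^{(j)}}(q)\to0$
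for all large real $q$. By the identity theorem, every subsequential limit of the
normal family equals $1/(1-q)$ on all of $H$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trees}}
For $a\neq0$ with $\Re(a)\geq0$, consider the initial value problem
\begin{equation}\label{eq:ode}
\frac{d\zeta}{d\tau}=-a\zeta-\zeta^3,\qquad\zeta(0)=1 .
\end{equation}
Its solution is $\zeta(\tau,a)=w^{-1/2}$, where $w=((1+a)e^{2a\tau}-1)/a$ and the
root is continued from $\tau=0$. As $|1+a|>1$, the function $w$ has no zeros for
$\tau\geq0$. Thus $\zeta$ is defined for all $\tau\geq0$, is continuous in
$(\tau,a)$, is holomorphic in $a$ for $\Re(a)>0$, and is real for $a>0$.

\begin{lemma}\label{lem:ode}
There are $\tau>0$ and positive integers $k,\ell,m$, with $m$ even and
$k+\ell\leq d^m$, such that for $\eta(a)=d^{-m}(k+\ell\,\zeta(\tau,a))$ the function
$\eta(a)^2+a$ has an isolated zero $a_1$ with $\Re(a_1)>0$.
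\end{lemma}
\begin{proof}
At $a_*=-2i/9$ the point $w$ moves at constant speed on the circle with center
$-9i/2$ through $1$ and $-1$. It starts at $1$ and enters the lower half plane, as
$w'(0)=2(1+a_*)$. Let $\tau$ be the first time at which $w=-1$. Then
$\zeta(\tau,a_*)=i$, so
\[
\sqrt{-a_*}=\tfrac13+\tfrac13\,\zeta(\tau,a_*) .
\]
Since $1$ and $i$ are linearly independent over the reals, for $a_0$ near $a_*$ with
$\Re(a_0)>0$ we have $\sqrt{-a_0}=\alpha+\beta\zeta(\tau,a_0)$ with real
$\alpha,\beta$ near $1/3$. The function $(\alpha+\beta\zeta(\tau,a))^2+a$ vanishes
at $a_0$. For any real $\alpha,\beta$ it is positive for $a>0$, so its zeros in
$\Re(a)>0$ are isolated. By Hurwitz's theorem a zero persists when $\alpha,\beta$
are replaced by close enough fractions $k/d^m,\ell/d^m$ with $m$ even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Adding leaves to the parent of a leaf only duplicates an edge of $\hat T$. It is
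therefore enough to find a tree of maximum degree at most $\Delta$. Suppose there
is none, so that Lemma~\ref{lem:decay} applies. At $q=\Delta$ we have
\[
\Phi_\Delta(z)=-z+\tfrac{d+1}{2d}z^2-\tfrac{(d+1)(d+2)}{6d^2}z^3+O(z^4),
\]
and hence $\Phi_\Delta^{\circ2}(z)=z-cz^3+O(z^4)$ with $c=(d^2-1)/(6d^2)>0$.

Take $\tau,k,\ell,m,\eta,a_1$ from Lemma~\ref{lem:ode}. Let $n\to\infty$ through
even integers, and put
\[
\epsilon=\Delta d^{-n},\qquad h=c\epsilon^2,\qquad q=\Delta+\tfrac12dha .
\]
Here $a$ ranges over a closed disk centered at $a_1$ inside $\Re(a)>0$, so $q\in H$.
All estimates below are uniform in $a$. We have
$\Phi_q'(0)^2=(1+ha/2)^{-2}=1-ha+O(h^2)$, and the other Taylor coefficients of
$\Phi_q^{\circ2}$ differ from those of $\Phi_\Delta^{\circ2}$ by $O(h)$. So for
bounded $\xi$,
\begin{equation}\label{eq:euler}
\epsilon^{-1}\Phi_q^{\circ2}(\epsilon\xi)=\xi-h(a\xi+\xi^3)+O(\epsilon^3).
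\end{equation}

Let $P$ be the path with $n$ edges, rooted at an end. Then $x_{\hat P}=(1-q)^n$, and
since $nh\to0$,
\[
z_P=\frac{q}{(q-1)^n-1}=\epsilon\,(1+o(1)).
\]
Up to its error term, \eqref{eq:euler} is the Euler scheme for~\eqref{eq:ode} with
step $h$. Let $N=\lfloor\tau/h\rfloor$ and
$e_j=|\epsilon^{-1}\Phi_q^{\circ2j}(z_P)-\zeta(jh,a)|$. As long as $j<N$ and
$e_j\leq1$, we have $e_{j+1}\leq(1+O(h))e_j+O(\epsilon^3)$. Since $e_0\to0$,
$Nh\leq\tau$ and $N\epsilon^3\to0$, it follows that $e_N\to0$. The tree
$Q=P^{(2N)}$ thus has $z_Q=\epsilon\,(\zeta(\tau,a)+o(1))$.

Take the union of $k+\ell$ root-to-leaf paths in the complete $d$-ary tree of
height $m$. Root a copy of $P$ at $k$ of its leaves and a copy of $Q$ at the other
$\ell$, and call the result $T\in\mathcal T$. Linearizing~\eqref{eq:tree} on each of
these $m$ levels gives
\[
z_T=(q-1)^{-m}(kz_P+\ell z_Q)+O(\epsilon^2)=\epsilon\,(\eta(a)+o(1)).
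\]
By~\eqref{eq:euler}, as holomorphic functions of $a$,
\[
\frac{\Phi_q^{\circ2}(z_T)-z_T}{\epsilon h}\longrightarrow
-\eta(a)\big(\eta(a)^2+a\big).
\]
The limit has an isolated zero at $a_1$, and $\eta(a_1)\neq0$ because $a_1\neq0$. By
Hurwitz's theorem, for large $n$ there is an $a$ near $a_1$ at which
$\Phi_q^{\circ2}(z_T)=z_T\neq0$. This contradicts Lemma~\ref{lem:decay}.
\end{proof}

\section{Concluding remarks and questions}\label{sec:questions}
We used only two choices of $r$ in Lemma~\ref{lem:key}, and we do not claim that the
region in Theorem~\ref{thm:explicit} is maximal.

\begin{question}
What is the largest connected open set containing $(0,32/27)$ in which $1$ is the
only chromatic zero of a series-parallel graph?
\end{question}

The induction needs every graph to split in series or in parallel. It therefore
does not answer the question about planar graphs raised in~\cite{BHR}, of which the
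following is a quantitative form.

\begin{question}
Does some loopless planar graph have a chromatic zero with $0<|q-1|\leq5/27$?
\end{question}

\begin{thebibliography}{9}
\bibitem{BBP} F.~Bencs, P.~Buys and H.~Peters, The limit of the zero locus of the
independence polynomial for bounded degree graphs, arXiv:2111.06451.

\bibitem{BHR} F.~Bencs, J.~Huijben and G.~Regts, On the location of chromatic zeros
of series-parallel graphs, \emph{Electron. J. Combin.} 30(3) (2023), P3.2;
arXiv:2204.10038.

\bibitem{dBBGPR} D.~de Boer, P.~Buys, L.~Guerini, H.~Peters and G.~Regts, Zeros,
chaotic ratios and the computational complexity of approximating the independence
polynomial, arXiv:2104.11615.

\bibitem{Huijben} J.~Huijben, \emph{Chromatic polynomials: zeros, algorithms and
computational complexity}, PhD thesis, University of Amsterdam, 2023.

\bibitem{Jackson} B.~Jackson, A zero-free interval for chromatic polynomials of
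graphs, \emph{Combin. Probab. Comput.} 2 (1993), 325--336.

\bibitem{RS} G.~F. Royle and A.~D. Sokal, Linear bound in terms of maxmaxflow for
the chromatic roots of series-parallel graphs, \emph{SIAM J. Discrete Math.} 29
(2015), 2117--2159; arXiv:1307.1721.

\bibitem{Sokal} A.~D. Sokal, Chromatic roots are dense in the whole complex plane,
\emph{Combin. Probab. Comput.} 13 (2004), 221--261.

\bibitem{Survey} A.~D. Sokal, The multivariate Tutte polynomial (alias Potts model)
for graphs and matroids, in \emph{Surveys in Combinatorics 2005}, Cambridge
University Press, 2005, 173--226.
\end{thebibliography}

\end{document}
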